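\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}

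\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Equivariant quantization for arbitrary algebraic groups:\\
Existence, uniqueness and secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a connected linear algebraic group $G$ act on a smooth variety $M$, and let
$\Phi\subset\fg^*$ be the closure of the image of the moment map of $T^*M$. We
prove that an equivariant quantization with pseudodifferential coefficients, on
densities of rational weight, exists if and only if the tangent and secant
varieties of $\Phi$ coincide. If they differ, no equivariant quantization exists,
local or not. The condition is equivalent to the vanishing of a single cubic
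obstruction, of Groenewold's type. We also give a geometric criterion for
uniqueness. For reductive $G$, every action is quantizable at every weight, with
quotients of differential operators as coefficients. Uniqueness then holds exactly
for the flag varieties with spherical cotangent bundle.
\end{abstract}

\section{Introduction}

A differential operator determines its principal symbol, but a symbol does not
determine an operator. To quantize is to choose one, and a natural way to restrict
the choice is to ask that it respect a group of symmetries. It has been known since
Groenewold \cite{Gro} that the group cannot be too large. This article determines
which algebraic group actions allow such a choice, and which of them determine it.

\subsection{The problem for a general symmetry group}

Duval, Lecomte and Ovsienko \cite{DLO} formulated the problem for any
finite-dimensional Lie group $G$ acting locally on a manifold $M$: identify, as
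$G$-modules, the fiberwise polynomial functions on $T^*M$ and the differential
operators on densities. They solved it for the conformal group by comparing two
Casimir operators. The projective case had been treated in \cite{LO}.

Their theorem was extended to the simple Lie algebras with a grading of depth one
by Boniver and Mathonet \cite{BM}, and to the corresponding curved geometries in
\cite{MR,CS}. Michel \cite{Mi} completed the study of the resonant conformal
weights. Brylinski \cite{Bry} quantized the globally regular symbols on a large
class of flag varieties. When $G$ preserves a connection, the problem is solved by
that connection. In the negative direction, Hamiltonian actions without an
invariant differential star-product are given in \cite{ACMP,Tang}. We know of no
earlier criterion valid for an arbitrary action.

To state a criterion one must say which operators are allowed. The coefficients of
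the projective and conformal quantizations are not differential operators on
$T^*M$, since their construction divides by differences of Casimir eigenvalues.
Astashkevich and Brylinski \cite{AB} found quotients of differential operators in
the star-product of the minimal nilpotent orbit. They suggested that
pseudodifferential operators should replace differential ones in equivariant
quantization. We follow this suggestion, and the problem then has a complete
answer.

\subsection{Quantization and secant varieties}

The geometry behind the answer is simple. An operator has a kernel on $M\times M$,
while the Fourier transform of a symbol lives on $TM$. If $\Phi$ is the moment
image of $T^*M$, then that of $T^*(M\times M)$ is the secant variety of $\Phi$, and
that of $T^*(TM)$ is its tangent variety. We show that the difference between these
two varieties is the only obstruction, to all orders.

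Section \ref{Basic} fixes the definitions, and Section \ref{Main} states the
theorems.

Section \ref{Inv} contains three results on invariant operators. The first computes
the growth of the image of an enveloping algebra in a ring of differential
operators. The second lifts every invariant rational symbol to an invariant
pseudodifferential operator. For reductive groups, questions of this kind belong to
Knop's theory \cite{Kn1,Kn2}. We treat all groups by reduction modulo $p$, a method
used for differential operators in \cite{BK,Kon,Bit}. The third result is a complete
reducibility theorem, which takes the place of the diagonalization of the Casimir
operator in \cite{DLO}. It relies on the commutant algebras studied by Kostant
\cite{Ko2} and Kirillov \cite{Kir}.

The main theorems are proved in Section \ref{Proofs}. The existence proof is a Moser
type argument on Connes' tangent groupoid \cite{Con}. Two geometric antecedents
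should be mentioned. For smooth projective varieties, the comparison of secant and
tangent varieties by a cubic form is due to Griffiths and Harris \cite{GH} and
Landsberg \cite{Lan}. For a nilpotent orbit, Panyushev \cite{Pa2} proved that the
secant cone is the moment image of the cotangent bundle of the orbit, which is the
equality $\Tan\Phi=\Sec\Phi$ in that case.

Section \ref{Examples} gives examples. One of them shows that denominators cannot be
avoided, even for a transitive action of a semisimple group.

\section{Basic definitions and tools}\label{Basic}

Varieties are irreducible and defined over $\bbC$. Throughout, $G$ is a connected
linear algebraic group with Lie algebra $\fg$ and enveloping algebra $U$, and $M$ is
a smooth $G$-variety of dimension $n\geq1$. The action need not be transitive. We use
the same letter for $X\in\fg$ and for the corresponding vector field. We write
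$D(N)$ for the ring of differential operators on a smooth affine variety $N$; it is
a simple Noetherian domain.

We often use Rosenlicht's theorem \cite{Ros}: a $G$-variety has a dense invariant
open subset with a geometric quotient. In particular, invariant rational functions
separate generic orbits.

\subsection{The modules $\cS$ and $\cD_\lambda$}

Fix an affine open set $M_0\subset M$ with \'etale coordinates $x^1,\dots,x^n$. The
algebra $\fg$ acts on the space $\cF_\lambda$ of $\lambda$-densities by
$X+\lambda\Div X$. It therefore acts, by commutators, on the space $\cD_\lambda$ of
differential operators on $\cF_\lambda$ over $M_0$. It acts on the space of symbols
$\cS=\cO(M_0)[\xi_1,\dots,\xi_n]$ by
\[
L_X=X^i\partial_{x^i}-\xi_i\,\partial_jX^i\,\partial_{\xi_j}.
\]
Identify $\cD_\lambda$ with $\cS$ by the normal ordering
$a(x)\xi^\alpha\mapsto a(x)(\hbar\partial)^\alpha$. The composition formula shows that
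the action on $\cD_\lambda$ becomes
\begin{equation}\label{quantumAction}
\cL_X=X^i\partial_{x^i}-\xi_i\,\frac{X^i(x+\hbar\partial_\xi)-X^i(x)}{\hbar}
+\lambda\big(\Div X(x)-\Div X(x+\hbar\partial_\xi)\big).
\end{equation}
This is an element of $D(T^*M_0)[[\hbar]]$ with constant term $L_X$. Its coefficient
of $\hbar^j$ has degree $-j$ for the Euler operator $\rE=\xi_i\partial_{\xi_i}$.

\subsection{Kernels and the tangent groupoid}\label{Groupoid}

The Fourier transformation $u^i=\partial_{\xi_i}$, $\partial_{u^i}=-\xi_i$ identifies
$D(T^*M_0)$ with $D(TM_0)$. It turns (\ref{quantumAction}) into
\begin{equation}\label{kernelAction}
\cL_X=X^i\partial_{x^i}+\frac{X^i(x+\hbar u)-X^i(x)}{\hbar}\,\partial_{u^i}
+\lambda\Div X(x)+(1-\lambda)\Div X(x+\hbar u).
\end{equation}
This is the diagonal action on $\cF_\lambda\boxtimes\cF_{1-\lambda}$ over $M\times M$,
written at the pair of points $(x,x+\hbar u)$.

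Let $\mathbb{T}M$ be the deformation of $M\times M$ to the normal bundle of the
diagonal. It is a smooth $G$-variety with an invariant function $\hbar$. The fiber
$\hbar=0$ is $TM$, and its complement is $M\times M\times\bbC^*$. Near the generic
point of $TM$, the functions $x,u,\hbar$ are \'etale coordinates. Thus
(\ref{kernelAction}) is the expansion along $TM$ of an action by first order
operators on $\mathbb{T}M$.

\subsection{Quantizations with pseudodifferential coefficients}

Let $\cK$ be the skew field of fractions of $D(T^*M_0)=D(TM_0)$. Its elements are the
quotients $PR^{-1}$ of differential operators. It is contained in the skew field
$\Psi$ of formal pseudodifferential operators on $TM_0$ whose homogeneous symbols are
rational functions (see Section \ref{Lifting}).

\begin{defi}\label{DefQ}
An \emph{equivariant quantization} of weight $\lambda$ with coefficients in $\cK$
(respectively $\Psi$) is a series $\cQ=1+\hbar Q_1+\hbar^2Q_2+\cdots$, with $Q_j$ in
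$\cK$ (respectively $\Psi$), such that
\begin{equation}\label{Equiv}
[\rE,Q_j]=-jQ_j,\qquad\qquad \cL_X\cQ=\cQ L_X\quad\hbox{for all }X\in\fg.
\end{equation}
\end{defi}

The model is the projectively equivariant quantization \cite{LO}, for which
\[
Q_1=\frac{\rE+(n+1)\lambda}{2\rE+n+1}\,\partial_{x^i}\partial_{\xi_i}.
\]

\subsection{The moment cone}\label{Moment}

Put $Y=T^*M$, with Liouville form $\theta$. Let $J:Y\to\fg^*$ be the moment map,
$J_X=X^i\xi_i$. The closure $\Phi$ of $J(Y)$ is an irreducible cone. Its tangent and
secant varieties are the irreducible cones
\[
\Tan\Phi=\overline{\bigcup_{a\in\Phi_{\rm reg}}T_a\Phi}
\ \subset\ \Sec\Phi=\overline{\Phi+\Phi}.
\]
The moment map of $T^*(M\times M)$ is $(y_1,y_2)\mapsto J(y_1)+J(y_2)$, so its image
is dense in $\Sec\Phi$.

Let $\eta_x,\eta_u$ be the momenta conjugate to $x,u$. Identify $T^*(TM)$ with $TY$ by
sending $(x,u,\eta_x,\eta_u)$ to the vector $w=(u,\eta_x)$ at the point
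$y=(x,\eta_u)$. By (\ref{kernelAction}), the moment map of $T^*(TM)$ is then
$w\mapsto dJ(w)$, so its image is dense in $\Tan\Phi$. Note also that
$u\cdot\eta_u=\theta(w)$.

\section{Main results}\label{Main}

All the statements of this section are proved in Section \ref{Proofs}.

\subsection{Existence and uniqueness in general}

\begin{thm}[Existence]\label{Existence}
Let $\lambda\in\bbQ$. The following conditions are equivalent.

(i) There is an equivariant quantization of weight $\lambda$ with coefficients in
$\Psi$.

(ii) The modules $\cS$ and $\cD_\lambda$ have the same annihilator in $U$.

(iii) $\Tan\Phi=\Sec\Phi$.

(iv) For generic $y\in Y$ and $w\in T_yY$, every Hamiltonian $f=J_X$ with $f'(y)=0$ and
$f''(y)(w,\cdot)=0$ satisfies $f'''(y)(w,w,w)=0$.

\noindent
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all
$\lambda\in\bbC$.
\end{thm}

The theorem covers functions and half-densities. Condition (iv) is a question of
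linear algebra on the $3$-jets of the vector fields at one generic point. Condition
(ii) makes no reference to a class of operators, and this gives a general no-go
theorem.

\begin{cor}\label{NoGo}
If $\Tan\Phi\neq\Sec\Phi$, then the $\fg$-modules $\cS$ and $\cD_\lambda$ are not
isomorphic for any $\lambda\in\bbC$. The same holds with holomorphic coefficients on a
nonempty open subset of $M_0$, or smooth coefficients on a nonempty open subset of a
real form of $M_0$. Neither locality nor continuity is assumed.
\end{cor}

\begin{thm}[Uniqueness]\label{Uniqueness}
Suppose that an equivariant quantization with coefficients in $\Psi$ exists. It is
unique if and only if the function $\theta$ on $TY$ is algebraic over the field
generated by the functions $dJ_X$, $X\in\fg$.
\end{thm}

In the conformal case this is the classical counterpart of a fact used in \cite{DLO}:
the degree of a symbol can be read from the action of the center of $U$, up to a
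finite ambiguity.

\subsection{Reductive groups}

For reductive $G$ we identify $\fg^*$ with $\fg$ by an invariant form.

\begin{thm}\label{Reductive}
Let $G$ be reductive and $\lambda\in\bbC$.

(i) Every smooth $G$-variety has an equivariant quantization of weight $\lambda$ with
coefficients in $\cK$.

(ii) It is unique, with coefficients in $\cK$ or in $\Psi$, if and only if $M$ is a flag
variety $G/P$ and $(\ad e)^4=0$ for every $e$ in the nilradical of the Lie algebra of
$P$. For a flag variety, the last condition means that $T^*M$ is spherical.
\end{thm}

\subsection{Operators of a given order. Generic shifts}

The denominators in Theorem \ref{Reductive} are operators on $T^*M$. The theorem of
\cite{DLO} has a second form, which concerns operators of a given order and a generic
shift $\delta$ of the weight. This form also extends, with denominators that are
operators on $M$.

Let $\Lambda$ be a $G$-linearized line bundle on $M$ such that the complement of its
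zero section is quasi-affine. One may take any ample $G$-linearized bundle, the
canonical bundle of a flag variety, or the trivial bundle on a quasi-affine variety.
Let $\cD^k_{\lambda,\delta}$ be the space of operators of order $\leq k$ from
$\cF_\lambda$ to $\cF_\lambda\otimes\Lambda^\delta$, and let
$\sigma:\cD^k_{\lambda,\delta}\to\cS_{k,\delta}$ be the principal symbol. Trivialize
$\Lambda$ on $M_0$. Both spaces then consist of columns of functions, on which $\fg$
acts by matrices of differential operators.

\begin{thm}\label{FixedOrder}
Let $G$ be reductive, $\lambda\in\bbC$ and $k\geq0$. For all but finitely many
$\delta\in\bbC$, the map $\sigma$ has a $\fg$-equivariant right inverse given by a matrix
with entries in $\Frac D(M_0)$. If $M$ is quasi-affine, this holds with no shift.
\end{thm}

These matrices define actual isomorphisms of modules of germs, in the following way.
Take $\delta$ outside the countable set excluded by all the orders $k$. Let
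$\bbC_0\subset\bbC$ be a countable field over which all the data and all these matrices
are defined, and let $x_0\in M_0$ be generic over $\bbC_0$. Call a holomorphic germ at
$x_0$ \emph{resonant} if it is killed by a nonzero element of $D(M_0)$ defined over
$\bbC_0$. For example, $\exp(a\cdot x)$ is not resonant when $a$ is very general. Call a
germ of a symbol or of an operator resonant if all its coefficients are.

\begin{cor}\label{Germs}
Modulo resonant germs, the $\fg$-modules of germs at $x_0$ of symbols and of differential
operators are isomorphic, by a map that preserves principal symbols.
\end{cor}

\begin{rmk}
These theorems do not give a differential quantization map defined on all symbols.
Proposition \ref{Counter} shows that in general there is none. We leave two points
open for non-reductive groups: whether $\Psi$ can be replaced by $\cK$ in Theorem
\ref{Existence}, and which condition is sufficient at irrational weights.
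\end{rmk}

\section{Invariant operators}\label{Inv}

In Sections \ref{Growth} and \ref{Lifting}, $N$ is a smooth $G$-variety of dimension
$m$, and $\fg$ acts on a rational power of a $G$-linearized line bundle on $N$. On an
affine open set $N_0$, with \'etale coordinates $t$ and a trivialization, this action is
given by first order operators $\ell_X$. The varieties $TM$, $M\times M$ and
$\mathbb{T}M$, with the action (\ref{kernelAction}) and $\lambda\in\bbQ$, are examples.

Let $Z=T^*N$, with coordinates $z=(t,\eta)$, and let $j_X$ be the principal symbol of
$\ell_X$. The stabilizer of $z$ is $\fg_z=\{X\mid d_zj_X=0\}$. Hence the image of the
moment map $j$ and the generic orbits in $Z$ have the same dimension, which we denote by
$d$.

\subsection{Growth of the enveloping algebra}\label{Growth}

All the data are defined over a finitely generated subring $A\subset\bbC$. We enlarge
$A$ by finitely many elements whenever this is needed. A \emph{reduction} is a base
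change to the algebraic closure $\Bbbk$ of $A/\mathfrak m$, where $\mathfrak m$ is a
maximal ideal. We may assume that the characteristic $p$ of every reduction exceeds a
given bound. We may also assume that $N_0$ stays smooth and irreducible, and that the
$j_X$ still generate a field of transcendence degree $d$.

In the reduced ring $\bigoplus_\alpha\cO(N_0)\partial^\alpha$ one has
\begin{equation}\label{pCurv}
\ell_X^{\,p}-\ell_{X^{[p]}}=\sum_i(X^i)^p\,\partial_i^{\,p},
\end{equation}
and the right side is central. For vector fields this is the standard formula for the
$p$-center \cite{BMR}. By Jacobson's formula for the $p$-th power of a sum, the terms
of order zero change the left side only by a function. Now our rational exponent is an
integer modulo $p$. So $\ell$ is the action on a linearized line bundle, which is a
restricted representation. Both sides of (\ref{pCurv}) therefore kill all sections, and
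that function is zero.

\begin{pro}\label{GK}
The algebra $\ell(U)$ has Gelfand--Kirillov dimension $d$.
\end{pro}

\begin{proof}
Ordered monomials in $d$ operators $\ell_X$ with algebraically independent symbols are
linearly independent. This gives the lower bound.

For the upper bound we use generic freeness \cite[\S9.4]{McR}. Suppose that an
$A$-algebra has a filtration whose graded algebra is commutative and finitely generated.
Then each of its finitely generated modules becomes $A$-free after one nonzero element
of $A$ is inverted.

Let $R$ be the $A$-form of $D(N_0)$, and let $B\subset R$ be the image of the $A$-form
$U_A$ of $U$. Give weight $1$ to generators $f_a$ of $\cO(N_0)$. Give the $\partial_i$ a
weight at least equal to the degrees of all the $\partial_i(f_a)$ as polynomials in these
generators. We obtain a filtration $R_s$ with $R_0=A$, and $\mathrm{gr}\,R$ is
commutative and finitely generated. The module
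\[
\bigoplus_{s\geq0}R_sB/R_{s-1}B
\]
is cyclic over $\mathrm{gr}\,R\otimes_AU_A^{\rm op}$. We may thus assume that each
summand is $A$-projective. Then $R/B$ is flat, and $B\otimes\Bbbk$ embeds in
$R\otimes\Bbbk$. We may also assume that the quotients $B_s/B_{s-1}$ of the
Poincar\'e--Birkhoff--Witt filtration of $B$ are projective. It follows that the span of
the products of at most $s$ operators $\ell_X$ has the same dimension over $\bbC$ as
over $\Bbbk$.

By (\ref{pCurv}), the algebra generated by the $\ell_X$ over $\Bbbk$ is a finite module
over a central subalgebra isomorphic to $\Bbbk[j_X^p]$. The latter has dimension $d$, so
the growth is $O(s^d)$.
\end{proof}

\subsection{Lifting invariant symbols}\label{Lifting}

Equip $\bbC(Z)((\e))$ with the product
\begin{equation}\label{Product}
a*b=\sum_\alpha\frac{\e^{|\alpha|}}{\alpha!}\,
\partial_\eta^\alpha a\;\partial_t^\alpha b .
\end{equation}
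It is a skew field, and it contains $D(N_0)$ by $\partial_t\mapsto\eta/\e$. The elements
fixed by the simultaneous dilations of $\eta$ and $\e$ are the formal pseudodifferential
operators with rational symbols. For $N=TM$ they form the skew field $\Psi$. For a
function $a$ we have $[\ell_X,a]=\{j_X,a\}+O(\e)$.

The group $G$ acts on $\bbC(Z)((\e))$ by the usual formula for the change of variables
in a total symbol. The leading term of $g(a)$ is $a(g^{-1}z)$, and the derivative of the
action is $[\ell_X,\cdot\,]$. Call a function $\alpha(g,z)$ \emph{admissible} if, for some
dense open $\Omega\subset Z$, it is regular on the set where $z$ and $g^{-1}z$ lie in
$\Omega$. The same formula shows that all the coefficients of $g(a)$ are admissible.

\begin{lem}\label{H90}
Let $\alpha$ be admissible, with $\alpha(gh,z)=\alpha(g,z)+\alpha(h,g^{-1}z)$. Suppose that
its derivative $\alpha'(X,z)$ at $g=1$ vanishes for generic $z$ and all $X\in\fg_z$. Then
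$\alpha(g,z)=b(g^{-1}z)-b(z)$ for some $b\in\bbC(Z)$.
\end{lem}

\begin{proof}
Shrink $\Omega$ so that the hypothesis holds on it. On the stabilizer of $z\in\Omega$, the
function $\alpha(\cdot,z)$ is an algebraic homomorphism to $\bbC$ with zero differential,
so it vanishes. Hence $\alpha(g,z)=\beta(z,g^{-1}z)$, where
$\beta(z,z'')=\beta(z,z')+\beta(z',z'')$. By Rosenlicht's theorem there is a subvariety
$\Sigma\subset\Omega$ that meets the generic orbit in a finite nonempty set. Let $b(z)$ be
the mean of $\beta(s,z)$ over $s\in\Sigma\cap Gz$. This function has a constructible graph,
so it is rational, and it has the required property.
\end{proof}

We will use the following observation twice. It applies to any ring of symbols with the
product (\ref{Product}).

\begin{lem}\label{Obs}
Suppose that every function that Poisson commutes with the $j_X$ is the leading term of a
series that commutes with the $\ell_X$. If $[\ell_X,a]=\e^s\alpha'(X)+O(\e^{s+1})$ for all
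$X$, then $\alpha'(X)=\{j_X,h\}$ for some function $h$.
\end{lem}

\begin{proof}
If $a$ starts with $\e^ia_i$ and $i<s$, then $\{j_X,a_i\}=0$ for all $X$. Subtracting
$\e^i$ times a lift of $a_i$ does not change $[\ell_X,a]$. After finitely many steps we
have $a=\e^sh+O(\e^{s+1})$.
\end{proof}

\begin{pro}\label{Lift}
Every $G$-invariant $f\in\bbC(Z)$ is the constant term of a $G$-invariant element of
$\bbC(Z)[[\e]]$.
\end{pro}

\begin{proof}
\emph{Step 1. The hypothesis of Lemma \ref{Obs} holds in every reduction.}
Choose a transcendence basis $\varphi_1,\dots,\varphi_{2m}$ of $\bbC(Z)$ whose first $d$
elements are among the $j_X$, and put $c=[\bbC(Z):\bbC(\varphi)]$. We may assume that it
reduces to a separating basis of $\Bbbk(Z)$ with the same degree $c$, and that $p>c$.

The product (\ref{Product}) is defined over $A$, since $\partial_\eta^\alpha/\alpha!$ is.
In characteristic $p$ one has $\partial_{t^i}^{\,p}=0$ on functions, so only the terms with
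all $\alpha_i<p$ remain. Hence $C=\Bbbk(Z)^p((\e))$ is a central subfield of the skew field
$\mathbb D=\Bbbk(Z)((\e))$, and $\dim_C\mathbb D=p^{2m}$.

For a subspace $S\subset\mathbb D$, let $\overline S$ be the set of constant terms of the
elements of $S\cap\Bbbk(Z)[[\e]]$. If $F\subset\Bbbk(Z)^p$ is a subfield and $S$ is a
finite-dimensional vector space over $F((\e))$, then
\begin{equation}\label{dims}
\dim_{F((\e))}S=\dim_F\overline S.
\end{equation}
Indeed, lifts of a basis of $\overline S$ are independent, and they span $S$ by
completeness. The Poisson center of $\Bbbk(Z)$ is $\Bbbk(Z)^p$, so (\ref{dims}) shows that
$C$ is the whole center of $\mathbb D$.

Take $F=\Bbbk(\varphi_1^p,\dots,\varphi_d^p)$, and let $S_0$ be the $F((\e))$-algebra
generated by the $\ell_X$. The right side of (\ref{pCurv}) is $\e^{-p}j_X^p$, and $j_X^p$ is
algebraic over $F$. So $S_0$ is finite-dimensional. Thus $\overline S_0$ is a finite
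extension of $\Bbbk(\varphi_1,\dots,\varphi_d)$ inside $\Bbbk(Z)$. Adjoining the remaining
$\varphi_i$ does not change its degree, which is therefore at most $c$. By (\ref{dims}),
$S_0$ has dimension at most $cp^d$.

The $C$-algebra $S$ generated by the $\ell_X$ is then a skew field of dimension at most
$cp^d<p^{d+1}$. This dimension divides $p^{2m}$, so it is at most $p^d$. By the double
centralizer theorem, the centralizer $S'$ of $S$ has dimension at least $p^{2m-d}$ over
$C$.

On the other hand, $\overline{S'}$ lies in the field $F'$ of functions that Poisson commute
with all the $j_X$. This field contains $\Bbbk(Z)^p$ and is killed by $d$ linearly
independent derivations. Hence $[\Bbbk(Z):F']\geq p^d$, that is,
$[F':\Bbbk(Z)^p]\leq p^{2m-d}$. By (\ref{dims}) we get $\overline{S'}=F'$, as claimed.

\emph{Step 2. Return to characteristic zero.}
Suppose that $a=f+\e a_1+\dots+\e^{s-1}a_{s-1}$ satisfies
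$g(a)-a=\e^s\alpha(g,z)+O(\e^{s+1})$. Then $\alpha$ is an admissible cocycle, and
$[\ell_X,a]=\e^s\alpha'(X)+O(\e^{s+1})$. Enlarge $A$ so that $a$ is defined over it.

Let $X$ run over a basis of $\fg$, and append the column $\alpha'(X)$ to the matrix
$(\partial j_X/\partial z_b)$, which has rank $d$. By Step 1 and Lemma \ref{Obs}, the minors
of size $d+1$ of the new matrix vanish in every reduction. They therefore vanish over
$\bbC$. This says that $\alpha'$ vanishes on generic stabilizers. Lemma \ref{H90} gives $b$
such that $a-\e^sb$ is invariant modulo $\e^{s+1}$, and we conclude by induction.
\end{proof}

\begin{cor}\label{NoAnomaly}
Let $\bbF\supset\bbC(Z)$ be a field to which the $\partial/\partial z_b$ extend as commuting
derivations. Let $a\in\bbF((\e))$ satisfy $[\ell_X,a]=\e^s\alpha'(X)+O(\e^{s+1})$ for all $X$.
Then $\alpha'$ vanishes on the kernel of $X\mapsto dj_X$ in $\fg\otimes\bbF$.
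\end{cor}

\begin{proof}
The Taylor map $Th=\sum_\alpha\partial^\alpha h\,\zeta^\alpha/\alpha!$ embeds $\bbF((\e))$ in
$\bbF[[\zeta]]((\e))$, where the product (\ref{Product}) now differentiates the $2m$ variables
$\zeta$ only.

Choose algebraically independent invariants $f_1,\dots,f_{2m-d}\in\bbC(Z)$, and let
$\hat f_i$ be their invariant lifts. The series $Tf_i-f_i$ are part of a system of formal
coordinates. They are killed by the Hamiltonian vector fields of the $Tj_X$, which have rank
$d$ at $\zeta=0$. So every element of $\bbF[[\zeta]]$ that Poisson commutes with the $Tj_X$ is
a power series in the $Tf_i-f_i$, with coefficients in $\bbF$.

Replace each monomial of such a series by the corresponding ordered $*$-monomial in the
$T\hat f_i-f_i$. The sum converges, because the product is graded when $\zeta$ has weight $1$
and $\e$ has weight $2$. It commutes with the $T\ell_X$. Thus Lemma \ref{Obs} applies to $Ta$,
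and it remains to put $\zeta=0$.
\end{proof}

\subsection{Complete reducibility over a skew field}

Let $\phi:U\to K$ be a homomorphism to a skew field over $\bbC$. For a finite-dimensional
$G$-module $V$, the space $V\otimes K$ is a $(U,K)$-bimodule: $X$ acts on the left by
$X\otimes1+1\otimes\phi(X)$, and $K$ acts on the right.

\begin{pro}\label{CR}
Let $G$ be reductive. Suppose that $\ker\phi$ is the intersection of the annihilators of a
family of irreducible finite-dimensional $G$-modules $V_\nu$. Then the bimodule $V\otimes K$
is semisimple.
\end{pro}

\begin{proof}
Put $H=\End V\otimes\phi(U)$, and let $\Delta:U\to H$ be the diagonal homomorphism. The ring
$\cZ=\phi(U)^G$ is the image of the center of $U$. It is a domain, central in $H$. Let $F$ be
its field of fractions, and denote $\otimes_\cZ F$ by a subscript. By Kostant's theorem
\cite{Ko1}, the $G$-isotypic components of $H$ are finite $\cZ$-modules. Put
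$B=\cZ\,\Delta(U)$.

The maps $\ev_\nu:H\to\End(V\otimes V_\nu)$ are equivariant, surjective and jointly injective.
The algebra $\ev_\nu(B)$ is the image of $U$, and $\ev_\nu(H^G)=\End_G(V\otimes V_\nu)$. These
two algebras are semisimple, and each is the commutant of the other. In particular $H^G$ has
no nonzero nilpotent ideal, so $H^G_F$ is a finite-dimensional semisimple $F$-algebra.

\emph{Step 1. The centralizer of $H_F^G$ in $H_F$ is $B_F$.}
Let $\tau:H\to\cZ$ be the tensor product of the trace and of the invariant projection
$\phi(U)\to\cZ$. Under $\ev_\nu$ it becomes a nonzero multiple of the trace. So the invariant
form $\tau(ab)$ is nondegenerate on $B$. The isotypic components are finite-dimensional over
$F$, and hence $H_F=B_F\oplus B_F^\perp$. Clearly $B$ commutes with $H^G$. If $h\in H$ is
orthogonal to $B$ and commutes with $H^G$, then $\ev_\nu(h)$ lies in $\ev_\nu(B)$ and is
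orthogonal to it, for every $\nu$. Thus $h=0$.

\emph{Step 2. The module $W=V\otimes K$ is semisimple over $B\otimes K^{\rm op}$.}
It is simple over the $F$-algebra $\cR=H_F\otimes_\bbC K^{\rm op}$. By Step 1, the centralizer
of $H_F^G$ in $\cR$ is $\cR'=B_F\otimes_\bbC K^{\rm op}$. A finite extension of $F$ preserves
and reflects semisimplicity. After such an extension, $H_F^G$ is a product of matrix algebras,
of sizes $n_i$, and $W$ is semisimple over $\cR$. Choose a primitive idempotent $e_i$ in each
factor. Then
\[
\cR'\cong\prod_ie_i\cR e_i,\qquad W\cong\bigoplus_i(e_iW)^{n_i},
\]
and each $e_iW$ is semisimple over $e_i\cR e_i$. So $W$ is semisimple over $\cR'$. Finally,
$W$ is finite-dimensional over $K$, so a $K$-subspace stable under $\cZ$ is stable under $F$.

\emph{Step 3. Restriction to $\Delta(U)$.}
Regard a central element $q$ of $U$ as a Weyl-invariant polynomial, acting by $q(\nu+\rho)$ on
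the module of highest weight $\nu$. Let $\gamma$ run over the weights of $V$. The coefficients
of the monic polynomial $\prod_\gamma(T-q(\beta-\gamma))$ are Weyl-invariant in $\beta$, so
they too are central elements of $U$. Let them act through $\Delta$, and put
$T=1\otimes\phi(q)$. The result is zero on each $V\otimes V_\nu$, whose components have highest
weights of the form $\nu+\gamma$. It is therefore zero in $H$.

Consequently $B$ is generated as a $\Delta(U)$-module by finitely many central elements. A
simple module over a finite centralizing extension of a ring is semisimple over that ring
\cite[\S10.1]{McR}. Hence $W$ is semisimple over $\Delta(U)\otimes K^{\rm op}$.
\end{proof}

The hypothesis holds for the action by vector fields on a quasi-affine $G$-variety $N$. Indeed,
$\cO(N)$ is a sum of finite-dimensional $G$-modules, and a differential operator that kills
$\cO(N)$ is zero.

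\section{Proofs of the main theorems}\label{Proofs}

\subsection{Proof of Theorem \ref{Existence} and Corollary \ref{NoGo}}

\subsubsection{The annihilators}

The ring $D(T^*M_0)$ is simple, so it acts faithfully on $\cS$, and on the spaces of symbols in
Corollary \ref{NoGo}. The annihilator of symbols in $U$ is thus $\ker L$. For an element of $U$,
the coefficients of the different powers of $\hbar$ in its image under $\cL$ have different
degrees in $\xi$. So the annihilator of operators is $\ker\cL$.

Condition (i) gives $\cL=\cQ L\cQ^{-1}$, hence (ii).

By (\ref{kernelAction}) and the injectivity of Taylor expansion, $\ker\cL$ is the kernel of the
action on $\cF_\lambda\boxtimes\cF_{1-\lambda}$. Section \ref{Moment} and Proposition \ref{GK}
give
\[
\mathrm{GKdim}\,(U/\ker L)=\dim\Tan\Phi,\qquad
\mathrm{GKdim}\,(U/\ker\cL)\geq\dim\Sec\Phi.
\]
The inequality uses only the lower bound in that proposition, which holds for every
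$\lambda\in\bbC$. Hence (ii) implies (iii). This also proves Corollary \ref{NoGo}.

\subsubsection{Construction of the quantization}\label{Construction}

Assume (iii), and let $\lambda\in\bbQ$. We apply Section \ref{Lifting} to $N=\mathbb{T}M$ and
$\ell_X=\cL_X$. Let $\eta_\hbar$ be the momentum conjugate to $\hbar$, and put
\[
Z_0=T^*(TM),\qquad \widehat\cO=\bbC(Z_0)[[\hbar]],\qquad
\bbF=\bbC(Z_0)((\hbar))(\eta_\hbar)\supset\bbC(Z).
\]
The group $G$ fixes $\hbar$, so it acts on $\widehat\cO((\e))$. For the same reason
$g(\partial_\hbar)-\partial_\hbar$ is a first order operator along the fibers of $\hbar$, and it
lies in $\e^{-1}\widehat\cO[[\e]]$. When these transforms are expanded in $\hbar$ and $\e$, their
coefficients are admissible functions on $G\times Z_0$.

Here is where (iii) is used. The matrix $(\partial j_X/\partial z_b)$ has rank $\dim\Sec\Phi$.
Keep only the columns of the variables $x,u,\eta_x,\eta_u$. Modulo $\hbar$, this submatrix has
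rank $\dim\Tan\Phi$, which is the same number. So the submatrix has the same rank as the whole
matrix, and the same kernel $\fs\subset\fg\otimes\widehat\cO$. This kernel is a direct summand.
By counting dimensions, \emph{its reduction modulo $\hbar$ is the whole generic stabilizer in
$Z_0$}.

We now construct an invariant operator
\[
\nabla=\partial_\hbar+B,\qquad B\in\e^{-1}\widehat\cO[[\e]].
\]
Start from $B=0$ and $s=-1$. Suppose that
\[
g(\nabla)-\nabla=\e^s\alpha(g)+O(\e^{s+1}),\qquad \alpha=\hbar^i\alpha_i+O(\hbar^{i+1}).
\]
Then $\alpha_i$ is an admissible cocycle on $Z_0$. By Corollary \ref{NoAnomaly}, $\alpha'$
vanishes on $\fs$. Divide by $\hbar^i$ and reduce modulo $\hbar$. We find that $\alpha_i'$
vanishes on the generic stabilizer in $Z_0$. By Lemma \ref{H90}, $\alpha_i$ is the coboundary of
some $b\in\bbC(Z_0)$. Replacing $B$ by $B-\e^s\hbar^ib$ raises $i$ by one. For fixed $s$ these
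corrections converge in $\widehat\cO$, and in the limit $\alpha=0$. Induction on $s$ gives
$\nabla$.

Invariance of $\nabla$ gives $\partial\cL_X/\partial\hbar+[B,\cL_X]=0$. Let
$\cQ\in\bbC(Z_0)((\e))[[\hbar]]$ be the solution of
\[
\frac{\partial\cQ}{\partial\hbar}=-B*\cQ,\qquad \cQ|_{\hbar=0}=1.
\]
Then $\cQ^{-1}\cL_X\cQ$ does not depend on $\hbar$, so $\cL_X\cQ=\cQ L_X$.

It remains to make $\cQ$ homogeneous. The two commuting one-parameter groups
\begin{equation}\label{Dilations}
(\eta_x,\eta_u,\e)\mapsto(r\eta_x,r\eta_u,r\e),\qquad
(u,\eta_u,\hbar)\mapsto(ru,r^{-1}\eta_u,r^{-1}\hbar)
\end{equation}
preserve the product, $L_X$ and $\cL_X$. Apply the first one to $\cQ$, expand each coefficient as a
Laurent series in $r$, and keep the term $r^0$. The intertwining equation is linear, and each of
its components involves finitely many coefficients of $\cQ$. So we obtain a new solution with
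constant term $1$, fixed by the first group. Then do the same with the second group. The first
invariance says that $Q_j\in\Psi$, and the second that $[\rE,Q_j]=-jQ_j$. This proves (i).

\subsubsection{The cubic obstruction}

We show that (iii) and (iv) are equivalent. In local holomorphic coordinates on $Y$, let
$\fg(y,w,r)$ be the space of those $X$ for which $f=J_X$ satisfies
\[
f'(y)=0,\qquad r^{-1}\big(f'(y+rw)-f'(y)\big)=0.
\]
At $r=0$ the second equation means $f''(y)(w,\cdot)=0$. These spaces are stabilizers in $TY$ for
$r=0$, and in $Y\times Y$ for $r\neq0$. By Section \ref{Moment}, their generic (and minimal)
dimensions are $s_0=\mathrm{codim}\,\Tan\Phi$ and $s_1=\mathrm{codim}\,\Sec\Phi$.

Suppose that $s_0=s_1$, and let $(y,w)$ be generic. The dimension of $\fg(y,w,r)$ is constant
near $r=0$. So every $X\in\fg(y,w,0)$ is a limit of elements $X_r\in\fg(y,w,r)$. The Hamiltonians
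are linear in $\xi$, so they vanish at their critical points. Hence the function
$v\mapsto J_{X_r}(y+vw)$ has double zeros at $v=0$ and $v=r$. Its limit vanishes to order at least
four at $0$, which proves (iv).

Conversely, assume (iv). The triples $(X,y,w)$ with $(y,w)$ generic and $X\in\fg(y,w,0)$ form a
vector bundle $I$ of rank $s_0$, the kernel of a bundle map of constant rank. Take a point of $I$.
Applying (iv) to the vectors of $\ker f''$ close to $w$, we see that $f'''$ vanishes on
$\ker f''$. Hence there is a vector $w'$ with
\[
f'''(w,w,\cdot)+f''(w',\cdot)=0.
\]
Together with $f''(w,\cdot)=0$, this says that $(\dot X,\dot y,\dot w)=(0,w,w')$ is tangent to $I$.

Near a generic point of $I$, choose $w'$ holomorphically, and follow the resulting vector field
for a small time $r\neq0$. The element $X$ stays fixed. The point $y$ moves to another critical
point $y+rw_r$ of $J_X$, where $w_r$ is holomorphic in $(X,y,w,r)$ and $w_0=w$. Thus
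$X\in\fg(y,w_r,r)$. The map $(X,y,w)\mapsto(y,w_r)$ is close to the bundle projection. It is
therefore a submersion, and $X$ immerses its $s_0$-dimensional fibers in $\fg$. So
$\dim\fg(y,w,r)\geq s_0$ on a nonempty open set of pairs $(y,w)$. This gives $s_1\geq s_0$, which
is (iii). Theorem \ref{Existence} is proved.

\subsection{Proof of Theorem \ref{Uniqueness}}

If $\cQ$ is a quantization, the others are the series $\cQ\,(1+\sum_j\hbar^jP_j)$, where $P_j$
commutes with the $L_X$ and $[\rE,P_j]=-jP_j$. Inversion reverses degrees. So uniqueness fails if
and only if there is a nonzero invariant operator of nonzero degree for $\rE$. This holds with
coefficients in $\cK$ as well as in $\Psi$.

The principal symbol of such an operator is a $G$-invariant rational function on $Z_0$ that is not
fixed by the second group in (\ref{Dilations}). Conversely, suppose that such a function exists. By
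Laurent expansion we may take it homogeneous for both groups, with nonzero degree for the second.
Lift it by Proposition \ref{Lift}, applied to $N=TM$. Extract the component with the same two
degrees, as in Section \ref{Construction}, and multiply by a suitable power of $\e$. We obtain an
invariant element of $\Psi$ of nonzero degree.

The second group has Hamiltonian $u\cdot\eta_u=\theta$. By Rosenlicht's theorem, it fixes all
$G$-invariant rational functions if and only if its generator is tangent to the generic orbits.
This means that the differential of the function $\theta$ is a combination of the differentials of
the functions $j_X=dJ_X$. In characteristic zero, this is the stated algebraic dependence.

\subsection{Proof of Theorem \ref{Reductive}}

\subsubsection{Existence}

\begin{lem}\label{QuasiAffine}
The variety $Y$ has a dense $G$-invariant quasi-affine open subset $Y^\circ$.
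\end{lem}

\begin{proof}
Work on the invariant open set where $J$ is a submersion to $\Phi_{\rm reg}$, and put $a=J(y)$. The
stabilizer $\fg_y$ is the annihilator of $T_a\Phi$, so it is normalized by $G_a$. Hence $G_a/G_y$
is the quotient of the affine group $G_a/G_y^0$ by a finite subgroup, and it is affine. The map
from $Gy$ to the quasi-affine orbit $Ga\subset\fg^*$ is therefore affine, so $Gy$ is quasi-affine.
The argument applies equally to the geometric generic fiber of a Rosenlicht quotient. So the
quotient map is quasi-affine over a dense affine open set, and we take its preimage.
\end{proof}

By the formula for the change of variables, total symbols form a $G$-equivariant sheaf
$\cO_\hbar$ on $Y$. It is locally $\cO_Y[[\hbar]]$, with transition maps that are differential
operators at each order in $\hbar$. The sheaf of differential operators from $\cO_Y$ to
$\cO_\hbar/\hbar^s$ is a $G$-equivariant right module over the differential operators on $Y$,
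locally free of rank $s$. In particular it is quasi-coherent. So its sections over $Y^\circ$
generate it there, and they form a sum of finite-dimensional $G$-modules.

In our chart these sections are elements $v$ of $W_s=\cK[\hbar]/\hbar^s$, on which $X$ acts by
$\cL_Xv-vL_X$. Choose a finite-dimensional $G$-module $V$ of sections that spans $W_s$ over $\cK$.
Let $U$ act on the left of $W_s$ through $\cL$. Then multiplication
\[
V\otimes\cK\longrightarrow W_s
\]
is a surjection of $(U,\cK)$-bimodules, with $\phi=L$. By Lemma \ref{QuasiAffine} and Proposition
\ref{CR}, $W_s$ is semisimple. Hence all the maps $W_{s+1}\to W_s$ split. The successive images of
$1\in W_1=\cK$ under such splittings define $\cQ\in1+\hbar\,\cK[[\hbar]]$ with
$\cL_X\cQ=\cQ L_X$.

Let $\cK_0$ be the skew field of quotients of homogeneous operators of equal degrees. Then $\cK$
embeds in the skew Laurent series $\cK_0((\xi_1))$. Replacing each $Q_j$ by its term of degree $-j$,
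we obtain a solution of (\ref{Equiv}). This proves (i).

\subsubsection{Uniqueness}

Suppose that the quantization with coefficients in $\cK$ is unique. Then every invariant element of
$\cK$ of nonzero degree vanishes. We apply this three times.

For an invariant rational function $f$ on $M$, the operator $\partial_if\,\partial_{\xi_i}$ is
invariant, of degree $-1$. So $f$ is constant, and $M$ has a dense orbit $G/H$.

For a homogeneous invariant polynomial $q$ of positive degree on $\fg^*$, multiplication by
$q\circ J$ is invariant. So $\fh^\perp$ consists of nilpotent elements. It is then isotropic, and
hence it is an ideal of $\fh$. By the theorem of Borel and Tits \cite{BT}, there is a parabolic
subalgebra $\mathfrak p\supset\fh$ whose nilradical $\mathfrak p^\perp$ contains $\fh^\perp$. Thus
$\fh=\mathfrak p$. The dense orbit is complete, so $M=G/P$.

For $y\in Y$ put $e=J(y)$, and consider the quadratic form
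$\eta\mapsto\langle[\eta,e],[\eta,e]\rangle$ on $\fg^*$. If $b^{ac}(y)$ is its matrix, the operator
$b^{ac}L_{X_a}L_{X_c}$ is invariant, of degree $2$. Its principal symbol is the restriction of the
form to the image of $d_yJ$, which contains $[\fg,e]$. Hence $\langle X,(\ad e)^4X\rangle=0$ for all
$X$. Since $(\ad e)^4$ is symmetric, it is zero.

Conversely, let $M=G/P$. Then $Y$ has an open orbit, which is a finite cover of the Richardson
orbit. By Panyushev's theorem \cite{Pa1}, the orbit of a nilpotent element $e$ is spherical if and
only if $(\ad e)^4=0$. So our condition means that $Y$ is spherical. In that case the generic orbits
in $T^*Y\cong Z_0$ are coisotropic \cite{Kn1}. The Hamiltonian vector field of the invariant function
$\theta$ is therefore tangent to them. By the proof of Theorem \ref{Uniqueness}, the quantization is
unique with coefficients in $\Psi$, and a fortiori in $\cK$.

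\subsection{Proof of Theorem \ref{FixedOrder} and Corollary \ref{Germs}}

Let $\widetilde M$ be the complement of the zero section of $\Lambda^{-1}$. It is a quasi-affine
variety with an action of $G\times\bbC^*$, and sections of $\Lambda^\delta$ are its homogeneous
functions of degree $\delta$. Let $K$ be the skew field of fractions of its differential operators.

Operators of order $\leq k$ on $\cF_\lambda$, and symbols of degree $k$, are the sections of two
equivariant vector bundles on $M$. The map $\sigma$ is a surjection between these bundles. Pull them
back to $\widetilde M$, where they are generated by finite-dimensional modules of sections, and tensor
them with $K$. We obtain a surjection of bimodules, which are semisimple by Proposition \ref{CR}. A
splitting is a matrix over $K$ that is equivariant under $\fg$ and commutes with the generator of
$\bbC^*$. Denote this generator by $\boldsymbol\delta$. Laurent expansion in the fiber coordinate shows
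that the entries of the matrix lie in $\Frac\big(D(M_0)[\boldsymbol\delta]\big)$.

Outside a finite set of numbers $\delta$, none of their denominators is divisible by the central
element $\boldsymbol\delta-\delta$. The elements not divisible by it form an Ore set. Indeed, let
$PR'=RP'$ with $R'\neq0$ and $R$ not divisible. If $R'$ is divisible then so is $P'$, because $D(M_0)$
is a domain, and the common factor can be cancelled. So we may put $\boldsymbol\delta=\delta$ in the
matrix and in the identities it satisfies. For quasi-affine $M$, take $\Lambda$ trivial. This proves
the theorem.

By the Ore condition, resonant germs form a $D(M_0)$-submodule. A nonzero operator defined over
$\bbC_0$ is injective on the quotient by this submodule. Its principal symbol does not vanish
identically at $x_0$, so it is surjective on germs by the Cauchy--Kovalevskaya theorem. Thus quotients
of such operators act on germs modulo resonant germs. The matrices of Theorem \ref{FixedOrder} then
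split the order filtration equivariantly, which proves Corollary \ref{Germs}.

\section{Examples}\label{Examples}

\subsection{Groenewold's obstruction and Severi's theorem}

Let $B\subset\mathbb P(V^*)$ be a smooth projective variety of dimension $r$, and let $M$ be the total
space of $\cO_B(1)$. The vector group $V$ acts on $M$ by adding sections, and $\Phi$ is the cone over
$B$. By the theorem of Fulton and Hansen \cite{FH}, either the tangent and secant varieties of $B$
coincide, or their dimensions are $2r$ and $2r+1$. Hence \emph{this action is quantizable if and only if
the secant variety of $B$ has dimension at most $2r$}.

For the Veronese embedding of degree $k$, the vector fields are $f(x)\partial_t$ with $\deg f\leq k$.
They act on wave functions $e^{it}\psi(x)$ as polynomial potentials. The criterion holds exactly for
$k\leq2$, which is Groenewold's bound. Among smooth surfaces that span a projective space of dimension at
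least five, only the Veronese surface gives a quantizable action, by Severi's theorem. All the Severi
varieties \cite{Zak} give quantizable actions.

\subsection{Flag varieties}

If the nilradical of $P$ is abelian, then $(\ad e)^3=0$, and the quantization is unique. This is the
setting of \cite{LO,DLO,BM}. Uniqueness also holds for $\mathrm{Sp}(2r)$ acting on $\mathbb P^{2r-1}$,
although for $r\geq2$ this group is not a maximal group of symmetries. For the variety of complete flags
of $\SL(3)$, which is the complexified CR sphere, one has $(\ad e)^4\neq0$. A quantization exists there,
and it is not unique.

\subsection{Denominators cannot be avoided}

Let $M$ be the complement of the zero section of $\cO(2,4)$ over $\mathbb P^1\times\mathbb P^1$. It is a
quasi-affine homogeneous space of $G=\SL(2)\times\SL(2)$, so Theorem \ref{FixedOrder} applies with no
shift.

\begin{pro}\label{Counter}
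On this variety, the order filtration of the differential operators on functions has no $G$-equivariant
splitting by algebraic differential operators.
\end{pro}

\begin{proof}
Given a splitting, its component of weight zero for the dilations of the fibers is again a splitting.
Then operators and symbols of weight $-1$ would form isomorphic $G$-equivariant sheaves of vector spaces
on $\mathbb P^1\times\mathbb P^1$. We compare the $G$-invariants in their second cohomology groups.

Let $\cD_a$ be the sheaf on $\mathbb P^1$ of operators of weight $-a$ on $\bbC^2\setminus0$, with
$a\in\{2,4\}$. It is a module over $\bbC[\nu]$, where $\nu$ is the Euler operator acting on the right. We
have
\[
H^1(\cD_a)=\bigoplus_{i+i'=a-2}H^1(\cO(-2-i))\otimes\bbC[\partial_1,\partial_2]_{i'}.
\]
The $\SL(2)$-invariants form a line, in the summand $i=i'=a/2-1$. This line pairs nontrivially with the
polynomials of degree $i'$, so $\nu$ acts on it by $a/2-1$.

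Let $\mu$ be the Euler operator of the fibers of $M$. The sheaf of operators of weight $-1$ on $M$ is the
external product of $\cD_2$ and $\cD_4$ over $\bbC[\mu]$, with $\nu=2\mu$ and $\nu=4\mu$ respectively. Its
second \v Cech cohomology is the tensor product over $\bbC[\mu]$ of the two groups $H^1$. The invariant
part is
\[
\bbC[\mu]/(2\mu)\otimes_{\bbC[\mu]}\bbC[\mu]/(4\mu-1)=0.
\]
For symbols the computation is the same, except that the symbol of $\nu$ raises the degree and so acts by
zero on both lines. The invariant part is then $\bbC$. The two sheaves are not isomorphic.
\end{proof}

\end{document}
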